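\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title[Upsilon and the cobordism distance to small braid index]
{Upsilon computes the cobordism distance from algebraic knots to knots of small braid index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth cobordism distance between any algebraic knot and any
$2$-stranded torus knot, up to an error that is linear in the multiplicity of the singularity:
it is given by $\tau$ and $\Upsilon(1)$. More generally, for every even $\ell$, the invariants $\tau$ and $\Upsilon(2/\ell)$ compute the
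distance from an algebraic knot to the set of knots of braid index at most $\ell$, with an error of the same kind.
Both results rest on a new factorization of the full twist. It also shows that the largest
$A_N$-singularity on a symplectic plane curve of degree $d$ has $N=\frac34d^2+O(d)$, and it gives the optimal slope in a
family of slice-Bennequin inequalities that contains the one for the fractional Dehn twist coefficient.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{cobordism distance} $d(K,J)$ of two knots is the least genus of a smooth connected oriented
cobordism between them in $S^3\times[0,1]$. Equivalently, $d(K,J)=g_4(K\#{-J})$, where $g_4$ is the smooth slice genus.
The local Thom conjecture gives the distance from a torus knot to the unknot, but the
distance between two torus knots is unknown in most cases.

Good lower bounds are available. Ozsv\'ath and Szab\'o's $\tau$~\cite{OS} and Ozsv\'ath, Stipsicz, and Szab\'o's
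$\Upsilon$~\cite{OSS} are additive under connected sum and satisfy $|\tau|\leq g_4$ and $|\Upsilon(t)|\leq tg_4$ for $t\in[0,1]$. For an integer $\ell\geq2$ we set
\[\Phi_\ell(K)\coloneqq\tau(K)+\frac{\ell}{2}\Upsilon_K\left(\frac2\ell\right),
\quad\text{so that}\quad|\Phi_\ell(K)-\Phi_\ell(J)|\leq 2d(K,J).\]
Feller and Krcatovich observed that $\Phi_\ell$ is bounded on knots of braid index at most $\ell$~\cite{FK}.
On braids with $\ell+1$ strands, the homogenization of $\Phi_\ell$ is the fractional Dehn twist coefficient (FDTC)~\cite{FH},
and Feller used this to prove a slice-Bennequin inequality for the FDTC~\cite{Fel22}.
In this article we construct cobordisms which show that these bounds are essentially sharp.

\subsection*{The distance to knots of small braid index}
An \emph{algebraic knot of multiplicity $p$} is the link of an irreducible plane curve singularity of multiplicity $p$.
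The basic examples are the torus knots $T(p,q)$ with $p<q$. We write $\upsilon\coloneqq\Upsilon(1)$.

\begin{thm}\label{thm:two}
There is a constant $C$ such that, for every algebraic knot $K$ of multiplicity $p$ and every $2$-stranded torus knot $J=T(2,N)$,
\[0\leq d(K,J)-\max\bigl\{|\tau(K)-\tau(J)|,\ |\upsilon(K)-\upsilon(J)|\bigr\}\leq Cp.\]
\end{thm}

The error depends neither on $N$ nor on the genus of $K$, which is at least $p(p-1)/2$.
Previously, these distances were known for torus knots of braid index $3$, $4$~\cite{Fel16}, and $6$~\cite{BFLZ}, where
the results are exact. For large $p$, the known upper and lower bounds differed by a definite fraction of the genus of $K$.

Theorem~\ref{thm:two} is a consequence of the case $\ell=2$ of the next result. Let $d_\ell(K)$ be the minimum of $d(K,J)$ over all knots $J$ of braid index at most $\ell$.

\begin{thm}\label{thm:ell}
For every $\ell\geq2$ there is a constant $C_\ell$ with the following property. If $K$ is an algebraic knot of multiplicity $p$,
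and if $\ell$ is even or $p<2\ell$, then
\[\left|d_\ell(K)-\tfrac12\Phi_\ell(K)\right|\leq C_\ell\,p.\]
\end{thm}

Thus, on algebraic knots, each of the values $\Upsilon(1),\Upsilon(\frac12),\Upsilon(\frac13),\dots$ has a geometric meaning.

\subsection*{Factorizations of the full twist}
Let $B_n$ be the braid group with Artin generators $a_1,\dots,a_{n-1}$. For $\ell\leq n$, we view $B_\ell$ as the subgroup on the first $\ell$ strands.
We set $\delta_n\coloneqq a_1\cdots a_{n-1}$ and write $\Delta_n^2\coloneqq\delta_n^n$ for the full twist (with $\Delta_0^2=\Delta_1^2=1$). A \emph{band} is a conjugate of $a_1$,
and a product of bands is called \emph{quasipositive}. Finally, let
\[F_\ell(n)\coloneqq\sum_{j\geq1}\max\{n-j\ell,0\}.\]
For example, $F_2(n)=\lfloor(n-1)^2/4\rfloor$ and $F_{n-1}(n)=1$. The construction behind all our results is the following.

\begin{thm}\label{thm:fact}
For every $\ell\geq2$ there is a constant $C'_\ell$ with the following property. Let $n>\ell$ and $k\geq1$, and assume that $\ell$ is even or $n<2\ell$.
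Then the least $N$ for which $\Delta_n^{2k}$ is a product of $N$ bands and an element of $B_\ell$ satisfies
\[kF_\ell(n)\leq N\leq kF_\ell(n)+C'_\ell\,n.\]
\end{thm}

\begin{corollary}\label{cor:AN}
For $d\geq3$, let $N(d)$ be the largest $N$ such that $\Delta_d^2a_1^{-N}$ is quasipositive. Then $N(d)=\frac34d^2+O(d)$.
\end{corollary}

Factorizations of $\Delta_d^2$ into bands and one factor $a_1^N$ are the braid monodromies of symplectic (pseudoholomorphic)
curves of degree $d$ in $\CP^2$ whose only singular point has the form $y^2=x^N$; see~\cite{KK,Ore}.
Hence Corollary~\ref{cor:AN} settles, to leading order, the symplectic version of the problem of finding the largest $A_N$-singularity on a plane curve of given degree.
The upper bound $\frac34$ goes back to Gusein-Zade and Nekhoroshev~\cite{GZN}. The best construction we know of in the literature reaches $\frac23$~\cite{Ore,Fel16}.

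\subsection*{Optimal slice-Bennequin inequalities}
The FDTC is a homogeneous quasimorphism on $B_n$ that vanishes on $B_{n-1}$, equals $1$ on $\Delta_n^2$, and is bounded by $2g_4(\widehat\beta)+n-1$ whenever the closure $\widehat\beta$ is a knot~\cite{Fel22}.
Theorem~\ref{thm:fact} determines how large such a quasimorphism can be on the full twist if it only has to vanish on $B_\ell$.

\begin{corollary}\label{cor:qm}
Let $n>\ell\geq2$, and assume that $\ell$ is even or $n<2\ell$. Let $f\colon B_n\to\R$ be a homogeneous quasimorphism with $f(B_\ell)=\{0\}$.
If there are constants $A,C\geq0$ such that $|f(\beta)|\leq Ag_4(\widehat\beta)+C$ whenever $\widehat\beta$ is a knot, then
\[\left|f(\Delta_n^2)\right|\leq\frac A2F_\ell(n).\]
The homogenization of $\Phi_\ell$ realizes equality, with $A=2$.
\end{corollary}

Our results leave several things open. We do not remove the error terms, we do not construct complex curves, and we do not decide whether
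every quasimorphism satisfies a slice-Bennequin inequality~\cite[Question~8]{Fel22}. Also, the construction divides $\ell$ strands into two equal halves, which prompts the following.

\begin{question}
Does Theorem~\ref{thm:ell} hold for odd $\ell$ without the assumption $p<2\ell$?
\end{question}

\subsection*{Ingredients for the proofs and structure of the paper}
Section~\ref{sec:context} compares the construction with earlier ones.

Section~\ref{sec:fact} proves the upper bound in Theorem~\ref{thm:fact}, using only relations in the braid group.
The main step is easiest to state for $\ell=2$ and $n=2h$. There, $\delta_n^2$ is a product of $h-1$ bands and
\begin{equation}\label{eq:model}
\left(a_1^{h+1}a_3a_5\cdots a_{n-1}\right)\left(a_2a_4\cdots a_{n-2}\right).
\end{equation}
The two brackets do not commute. However, the second one lies in an Abelian subgroup that is normalized by $\delta_n^2$.
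This allows us to take powers of the two brackets separately, and a few more copies of $\delta_n$ then merge the result into one power of $a_1$.

Section~\ref{sec:proofs} recalls the lower bounds and derives all the results stated above.

\section{Context for Theorem~\ref{thm:fact}: scissors and Persson's curves}\label{sec:context}

\subsection*{Earlier constructions}
The obvious way to pass from $n$ strands to $\ell$ strands is to delete all letters $a_\ell,a_{2\ell},\dots$ from $\delta_n^{nk}$ and to join the resulting $\ell$-braids.
This is the idea of Baader's scissor equivalence~\cite{Baa}. For large $n$ it uses about $2kF_\ell(n)$ bands, twice the optimal number.
For $\ell=2$, it keeps one half of the crossings. The constructions of Orevkov~\cite{Ore} and Feller~\cite{Fel16} keep two thirds, and Theorem~\ref{thm:fact} keeps three quarters.
In terms of cobordisms, the bounds for $d_2(T(p,p+1))$ that result are $p^2/4$, $p^2/6$, and $p^2/8$, up to terms of lower order, and the last one is the true value.

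The strategy of finding one optimal cobordism and deducing all other distances from the triangle inequality is taken from~\cite{Fel16,BFLZ}.
For the locally flat counterpart of Theorem~\ref{thm:two}, see Baader and Ishikawa~\cite{BI}.

\subsection*{Where the factorization comes from}
Persson~\cite{Per} pulled back a conic that is tangent to the three coordinate lines, and obtained the curves
\[(x^m+y^m+z^m)^2=4(x^my^m+y^mz^m+z^mx^m).\]
They have degree $d=2m$ and $3m$ singular points of type $A_{m-1}$. So the total Milnor number is about $\frac34d^2$, while the number of singular points is only linear in $d$.
Two such singularities cannot in general be merged on a complex curve, but in the smooth category merging is cheap.
We found~\eqref{eq:model} by pulling back the same conic along other monomial maps. The proofs do not use this.

\section{The proof of the upper bound in Theorem~\ref{thm:fact}}\label{sec:fact}

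\subsection*{The quasipositive order}
For $\beta,\gamma\in B_n$ we write $\beta\succeq\gamma$ if $\beta\gamma^{-1}$ is quasipositive; the empty product is allowed.
The number of bands is then $\wri(\beta)-\wri(\gamma)$, where $\wri$ denotes the writhe, and we call it the \emph{cost}.
Since the set of bands is invariant under conjugation, the relation $\succeq$ is transitive, and $\beta\succeq\gamma$ and $\beta'\succeq\gamma'$ imply $\beta\beta'\succeq\gamma\gamma'$.
Costs add in both cases. In particular, deleting a letter $a_i$ from a braid word gives a smaller braid, at cost $1$.

We have $\Delta_n^2\succeq a_i\succeq a_i^{-1}$ for all $i$. So, if $g\in B_n$ has word length $L$, then $\Delta_n^{2L}g^{\pm1}\succeq1$. As $\Delta_n^2$ is central, this gives
\begin{equation}\label{eq:conj}
\Delta_n^{4L}\,g\gamma g^{-1}\succeq\gamma\quad\text{for all $\gamma\in B_n$, at cost $2Ln(n-1)$.}
\end{equation}
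What matters is that the cost does not depend on $\gamma$.

\subsection*{Fewer than $2\ell$ strands}
\begin{lemma}\label{lem:few}
For every $\ell\geq2$ there is an integer $c$ with the following property. Let $0\leq r<\ell$ and $b=\ell+r$.
For all $k\geq c$ and all $\gamma_0,\gamma_1\in B_\ell$ there is a $\gamma\in B_\ell$ such that
\[\Delta_b^{2k}\left(\delta_b^{r}\gamma_0\delta_b^{-r}\right)\gamma_1\succeq\gamma\quad\text{at cost }(k-c)r+cb(b-1).\]
\end{lemma}
\begin{proof}
Set $J_j\coloneqq a_{j-1}\cdots a_1a_1\cdots a_{j-1}$, so that $\Delta_j^2=\Delta_{j-1}^2J_j$. Fix $j$ with $\ell<j\leq b$ and put $u\coloneqq j-1-\ell$. Note that $0\leq u\leq\ell-2$.
Let $w\coloneqq a_{u+1}\cdots a_{j-2}$, and let $w'$ be the same word read backwards. Then
\[J_j=a_{j-1}X_jY_j,\quad\text{where}\quad X_j\coloneqq w'w\quad\text{and}\quad Y_j\coloneqq w^{-1}J_{u+1}\,w\,a_{j-1}.\]
The braid $X_j$ involves only the $\ell$ strands $u+1,\dots,j-1$, so it is conjugate to an element of $B_\ell$.
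The same is true for $Y_j$. Indeed, let $v\coloneqq a_{u+2}\cdots a_{j-1}$ and $D\coloneqq wa_{j-1}=a_{u+1}v$. Then $vD=Dw$, and $v$ commutes with $J_{u+1}$, whence
\[(vw)Y_j(vw)^{-1}=J_{u+1}\,vDw^{-1}v^{-1}=J_{u+1}a_{u+1}\in B_{u+2}\subset B_\ell.\]

Deleting the letter $a_{j-1}$ gives $\Delta_j^2Y_j^{-1}\succeq\Delta_{j-1}^2X_j$ at cost $1$. On each side the two factors commute, as $X_j\in B_{j-1}$.
Hence $\Delta_j^{2s}\succeq\Delta_{j-1}^{2s}X_j^sY_j^s$ at cost $s$, for all $s\geq0$. Applying this for $j=b,\dots,\ell+1$, we find
\[\Delta_b^{2s}\succeq\Delta_\ell^{2s}\,X_{\ell+1}^sY_{\ell+1}^s\cdots X_b^sY_b^s\quad\text{at cost $sr$.}\]
Multiply by $(\delta_b^{r}\gamma_0\delta_b^{-r})\gamma_1$. The right-hand side becomes a product of $2r+3$ conjugates of elements of $B_\ell$, and the conjugating braids do not depend on $s$, $\gamma_0$, or $\gamma_1$.
By~\eqref{eq:conj}, for $c$ large in terms of $\ell$, a further factor $\Delta_b^{2c}$ removes all conjugations, at cost $cb(b-1)$. Take $s=k-c$.
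\end{proof}

\subsection*{Rotating a ring of blocks}
Now let $\ell=2m$ be even, and write $n=r+h\ell$ with $h\geq1$ and $0\leq r<\ell$. We call the first $r$ strands the \emph{core} and divide
the others into consecutive blocks $U_1,\dots,U_{2h}$ of $m$ strands each.

For $1\leq i<2h$, let $E_i\cong B_\ell$ be the group of braids on the strands $U_i\cup U_{i+1}$, and let $b_i\in E_i$ be the positive permutation braid that exchanges the two blocks.
Under $E_i\cong B_{2m}$ we have $b_i=\prod_{j=0}^{m-1}(a_{m+j}a_{m+j-1}\cdots a_{j+1})$. This word contains $a_m$ exactly $m$ times. Deleting these letters shows that
\begin{equation}\label{eq:cut}
b_i\succeq xy\quad\text{at cost $m$, for some braids $x$ on $U_i$ and $y$ on $U_{i+1}$.}
\end{equation}
Let $t$ be the positive pure braid in which $U_1$ travels once around the core, with no twisting inside $U_1$ or the core. For $1\leq j\leq h$ we set
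\[R_j\coloneqq t\,b_1b_2\cdots b_{2j-1}.\]
This is the cable of $a_1^2a_2\cdots a_{2j}\in B_{2j+1}$, the braid that rotates a ring of $2j$ points by one step around a central point.

\begin{lemma}\label{lem:relations}
For $1\leq j\leq h$ the following hold.
\begin{enumerate}[(a)]
\item\label{it:shift} $R_jE_iR_j^{-1}=E_{i+1}$ and $R_jb_iR_j^{-1}=b_{i+1}$ for $1\leq i\leq2j-2$.
\item\label{it:full} $\Delta^2_{r+j\ell}$ is the product of the commuting braids $R_j^{2j}$, $\Delta_r^2$, and the full twists on $U_1,\dots,U_{2j}$.
\item\label{it:wrap} $R_j^2E_{2j-1}R_j^{-2}=E_1$.
\item\label{it:rec} If $j<h$, then $R_{j+1}^2=R_j^2c_j$, where $c_j\coloneqq b_{2j}b_{2j+1}b_{2j-1}b_{2j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $b_1\cdots b_{2j-1}$ shifts every braid on $U_1\cup\dots\cup U_{2j-1}$ by one block, and $t$ commutes with the result. This is~(\ref{it:shift}).
Statement~(\ref{it:full}) is the cable of the relation $(a_1^2a_2\cdots a_{2j})^{2j}=\Delta^2_{2j+1}$.
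By~(\ref{it:shift}), conjugation by $R_j^{2j-2}$ takes $E_1$ to $E_{2j-1}$, and by~(\ref{it:full}), $R_j^{2j}$ normalizes $E_1$. This gives~(\ref{it:wrap}).
Finally, $R_{j+1}=R_jb_{2j}b_{2j+1}$, so~(\ref{it:shift}) yields
\[R_{j+1}^2=R_j\,b_{2j}b_{2j+1}R_{j+1}=R_jR_{j+1}\,b_{2j-1}b_{2j}=R_j^2c_j.\qedhere\]
\end{proof}

The groups $E_1,E_3,\dots,E_{2h-1}$ commute with each other. Let $O$ be their product, and set
\[R\coloneqq R_h\quad\text{and}\quad Z\coloneqq\Delta^2_{r+\ell}\,\Delta_r^{-2}.\]
Then $Z$ commutes with every element of $O$, and $R^2$ normalizes $O$ by Lemma~\ref{lem:relations}(\ref{it:shift}) and~(\ref{it:wrap}).
The next lemma is the general form of~\eqref{eq:model}.

\begin{lemma}\label{lem:step}
For $1\leq j\leq h$ there is an $o_j\in O$ such that
\[R_j^2\succeq Z\,o_j\,b_2b_4\cdots b_{2j-2}\quad\text{at cost }(j-1)m.\]
\end{lemma}
\begin{proof}
For $j=1$, equality holds for a suitable $o_1\in E_1$, by Lemma~\ref{lem:relations}(\ref{it:full}). Assume the claim for some $j<h$.
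Apply~\eqref{eq:cut} to the first of the two factors $b_{2j}$ in $c_j$. This gives
\[R_{j+1}^2=R_j^2c_j\succeq R_j^2\,x\,y\,b_{2j}\quad\text{at cost $m$, with $x\in E_{2j-1}$ and $y\in E_{2j+1}$.}\]
By Lemma~\ref{lem:relations}(\ref{it:wrap}), $R_j^2x=x'R_j^2$ with $x'\in E_1$. Since $y$ commutes with $b_2,\dots,b_{2j-2}$, the induction hypothesis gives
\[x'R_j^2\,y\,b_{2j}\succeq Z\,(x'o_jy)\,b_2b_4\cdots b_{2j-2}b_{2j}\quad\text{at cost }(j-1)m.\qedhere\]
\end{proof}

Next we show that two more copies of $R$ collect an element of $O$ in a single group $E_1$.

\begin{lemma}\label{lem:collect}
For every $o\in O$ there is a $\gamma\in E_1$ with $R^2o\succeq\gamma$ at cost $2\wri(R)$.
\end{lemma}
\begin{proof}
The braid $c_j$ is the positive permutation braid that exchanges $U_{2j-1}\cup U_{2j}$ and $U_{2j+1}\cup U_{2j+2}$.
Hence, for $x\in E_{2j+1}$, we have $c_jx=x'c_j\succeq x'$ with $x'\in E_{2j-1}$, at cost $\wri(c_j)$. By Lemma~\ref{lem:relations}(\ref{it:rec}),
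\[R^2o=R_1^2\,c_1\cdots c_{h-1}\,x_{2h-1}x_{2h-3}\cdots x_1\quad\text{with }x_i\in E_i.\]
Use $c_{h-1}$ to move $x_{2h-1}$ into $E_{2h-3}$, and combine it with $x_{2h-3}$. Continue in the same way with $c_{h-2},\dots,c_1$, and finally delete the positive braid $R_1^2$.
\end{proof}

\begin{prop}\label{prop:ring}
For all $s\geq0$ and $o\in O$ there is a $\gamma\in E_1$ such that
\[R^{2s+3}o\succeq\gamma Z^s\quad\text{at cost }s(h-1)m+3\wri(R).\]
\end{prop}
\begin{proof}
Let $O'\coloneqq ROR^{-1}$. This group is normalized by $R^2$, and it contains $e\coloneqq b_2b_4\cdots b_{2h-2}$ by Lemma~\ref{lem:relations}(\ref{it:shift}).
Therefore $(R^2e^{-1})^s=R^{2s}e_s^{-1}$ for some $e_s\in O'$. Lemma~\ref{lem:step} says that $R^2e^{-1}\succeq Zo_h$ at cost $(h-1)m$. Taking the $s$-th power, we get
\[R^{2s}\succeq Z^so_h^s\,e_s\quad\text{at cost }s(h-1)m.\]
Now multiply by $Ro$. We have $e_sR=R\,(R^{-1}e_sR)$ with $R^{-1}e_sR\in O$, and we delete the positive braid $R$.
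The result is $R^{2s+1}o\succeq o'Z^s$ for some $o'\in O$, at an additional cost of $\wri(R)$. Multiply by $R^2$ on the left and apply Lemma~\ref{lem:collect}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fact}]
Write $n=r+h\ell$ with $0\leq r<\ell$. Then
\[F_\ell(n)=h\left((h-1)\tfrac\ell2+r\right).\]
Let $c$ be as in Lemma~\ref{lem:few}. If $hk<c+2$, then $n$ and $k$ are bounded in terms of $\ell$, and $\Delta_n^{2k}\succeq1$ suffices. So let $hk\geq c+2$.
If $h=1$, the claim is Lemma~\ref{lem:few} with $\gamma_0=\gamma_1=1$.

Otherwise $\ell=2m$ is even. Put $s\coloneqq hk-2\geq c$ and $b\coloneqq\ell+r$. By Lemma~\ref{lem:relations}(\ref{it:full}), there is an $o\in O$ with
$\Delta_n^{2k}=R\,R^{2s+3}o\,\Delta_r^{2k}$. We delete the first factor $R$ and apply Proposition~\ref{prop:ring}. For some $\gamma\in E_1$ this gives
\[\Delta_n^{2k}\succeq\gamma Z^s\Delta_r^{2k}=\Delta_b^{2s}\,\gamma\,\Delta_r^{2(k-s)}\quad\text{at cost }s(h-1)m+4\wri(R).\]
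Since $E_1=\delta_b^rB_\ell\delta_b^{-r}$ and $\Delta_r^2\in B_\ell$, Lemma~\ref{lem:few} applies to the right-hand side. It produces an element of $B_\ell$ at a further cost of at most $sr+4c\ell^2$.
We have $\wri(R)=2rm+(2h-1)m^2\leq\ell n$ and $s\leq hk$. So the total cost is at most $kF_\ell(n)+4\ell n+4c\ell^2$.
\end{proof}

\section{The proofs of the main results}\label{sec:proofs}

\subsection*{Cobordisms from braids}
A sequence of $N$ saddle moves between two knots is a cobordism of genus $N/2$. We use three sources of saddle moves.
\begin{enumerate}[(i)]
\item\label{it:band} If $\beta\succeq\gamma$ at cost $N$, then $\widehat\beta$ and $\widehat\gamma$ differ by $N$ saddle moves.
\item\label{it:knot} Multiplying an $n$-braid by at most $n-1$ generators turns its closure into a knot.
\item\label{it:sum} For $\alpha,\beta\in B_n$, the link $\widehat{\alpha\beta}$ differs from a connected sum of $\widehat\alpha$ and $\widehat\beta$ by $n-1$ saddle moves~\cite[Lemma~12(a)]{Fel22}.
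\end{enumerate}
By~(\ref{it:knot}) and~(\ref{it:sum}), all knots $K$ and $K'$ satisfy
\begin{equation}\label{eq:subadd}
d_\ell(K\#K')\leq d_\ell(K)+d_\ell(K')+\ell-1.
\end{equation}
Suppose next that $n>\ell$ and $\Delta_n^{2k}\succeq\gamma\in B_\ell$ at cost $N$. The closure of $\Delta_n^{2k}\delta_n$ is $T(n,kn+1)$, and $\gamma\delta_n$ is a Markov stabilization of $\gamma\delta_\ell\in B_\ell$.
So~(\ref{it:band}) and~(\ref{it:knot}) give
\begin{equation}\label{eq:cob}
d_\ell\bigl(T(n,kn+1)\bigr)\leq\frac{N+\ell-1}2.
\end{equation}

\subsection*{The lower bound}
For coprime $p<q$ we have $\tau(T(p,q))=(p-1)(q-1)/2$~\cite{OS} and $\Upsilon_{T(p,q)}=\Upsilon_{T(p,q-p)}+\Upsilon_{T(p,p+1)}$~\cite{FK}. Moreover, by~\cite{OSS},
\[\Upsilon_{T(n,n+1)}(t)=-i(i+1)-\tfrac12n(n-1-2i)t\quad\text{for }t\in\left[\tfrac{2i}n,\tfrac{2i+2}n\right],\ 0\leq i<n.\]
Taking $t=2/\ell$ and $i=\lfloor n/\ell\rfloor$, we obtain
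\begin{equation}\label{eq:Phi}
\Phi_\ell\bigl(T(n,kn+1)\bigr)=k\left(in-\ell\,\tfrac{i(i+1)}2\right)=kF_\ell(n).
\end{equation}
The following lemma is due to Feller and Krcatovich~\cite{FK}, and its proof follows Rudolph's proof of the slice-Bennequin inequality~\cite{Rud}. We include it for completeness.

\begin{lemma}\label{lem:lower}
Every knot $J$ of braid index at most $\ell$ satisfies $|\Phi_\ell(J)|\leq\ell-1$. Consequently, $\Phi_\ell(K)\leq2d_\ell(K)+\ell-1$ for all knots $K$.
\end{lemma}
\begin{proof}
Let $J=\widehat\gamma$ with $\gamma\in B_\ell$, and let $I$ be either $\tau$ or $-\frac\ell2\Upsilon(\frac2\ell)$.
Since $F_\ell(\ell)=0$, in both cases $I(T(\ell,k\ell+1))=(\wri(\Delta_\ell^{2k}\delta_\ell)-\ell+1)/2$.
For large $k$ we have $\Delta_\ell^{2k}\delta_\ell\succeq\gamma$, so~(\ref{it:band}) gives $I(J)\geq(\wri(\gamma)-\ell+1)/2$.
The same argument for $\gamma^{-1}$, whose closure is $-J$, gives $I(J)\leq(\wri(\gamma)+\ell-1)/2$. Thus the two choices of $I(J)$ differ by at most $\ell-1$.
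\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fact}]
If $\Delta_n^{2k}\succeq\gamma\in B_\ell$ at cost $N$, then $\Delta_n^{2kj}\succeq\gamma^j$ at cost $jN$ for all $j\geq1$.
Combining~\eqref{eq:Phi}, Lemma~\ref{lem:lower}, and~\eqref{eq:cob} gives $jkF_\ell(n)\leq jN+2(\ell-1)$. Let $j$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AN}]
The elements of $B_2$ are the powers of $a_1$, and the cost of $\Delta_d^2\succeq a_1^N$ is $d(d-1)-N$.
Theorem~\ref{thm:fact} with $\ell=2$ and $k=1$ therefore gives $N(d)=d(d-1)-\lfloor(d-1)^2/4\rfloor+O(d)$.
\end{proof}

\subsection*{From torus knots to algebraic knots}
Recall that the \emph{multiplicity sequence} $m_1\geq m_2\geq\cdots$ of an irreducible plane curve singularity lists the multiplicities of its successive strict transforms under blow-ups.
It is eventually equal to $1$. By the proximity relations, each $m_j$ is a sum $m_{j+1}+\dots+m_{j+i}$ of one or more terms that directly follow it; see~\cite[Chapter~3]{Wal}.

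\begin{lemma}\label{lem:alg}
Let $K$ be an algebraic knot of multiplicity $p$. Let $p=p_1>\dots>p_s$ be the values greater than $1$ in its multiplicity sequence, and let $p_i$ occur $k_i$ times. Then
\[\sum_{i=1}^sp_i\leq4p\quad\text{and}\quad d\Bigl(K,\ \mathop{\#}_{i=1}^sT(p_i,k_ip_i+1)\Bigr)\leq4p.\]
\end{lemma}
\begin{proof}
If $m_j>m_{j+1}$, then $m_j\geq m_{j+1}+m_{j+2}$ by the proximity relations. Hence $p_i\geq2p_{i+2}$ whenever $i+2\leq s$, which gives the first inequality.

Choose coordinates in which the line $x=0$ is transverse to the curve. Over a small circle in the $x$-axis, the $p$ local solutions $y(x)$ trace out a braid $\beta\in B_p$ with closure $K$.
The strict transform under a blow-up has the solutions $y(x)/x$, so its braid is $\Delta_p^{-2}\beta$, and the closure of this braid is its link.
As long as the multiplicity is still $p$, the strict transform is transverse to $x=0$, and we can repeat this. We get $\beta=\Delta_p^{2k_1}\beta'$,
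where $K'\coloneqq\widehat{\beta'}$ is the algebraic knot whose multiplicity sequence is obtained by removing the first $k_1$ terms.

Inserting $\delta_p$ between $\Delta_p^{2k_1}$ and $\beta'$ takes $p-1$ saddle moves. By~(\ref{it:sum}), another $p-1$ saddle moves lead to $T(p,k_1p+1)\#K'$. This is a cobordism of genus $p-1$.
By induction on $s$, the distance in the statement is at most $\sum(p_i-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Lemma~\ref{lem:lower} gives $d_\ell(K)\geq\frac12\Phi_\ell(K)-\frac{\ell-1}2$. For the other direction we use the notation of Lemma~\ref{lem:alg} and set $T_i\coloneqq T(p_i,k_ip_i+1)$. We have
\[d_\ell(T_i)\leq\tfrac12\left(k_iF_\ell(p_i)+C'_\ell\,p_i+\ell\right).\]
Indeed, this is trivial for $p_i\leq\ell$, and otherwise it follows from Theorem~\ref{thm:fact} and~\eqref{eq:cob}. Using Lemma~\ref{lem:alg}, \eqref{eq:subadd}, and $s\leq p$, we find
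\[d_\ell(K)\leq\frac12\sum_{i=1}^sk_iF_\ell(p_i)+(4+2C'_\ell+2\ell)\,p.\]
On the other hand, Lemma~\ref{lem:alg} and~\eqref{eq:Phi} give $\sum k_iF_\ell(p_i)\leq\Phi_\ell(K)+8p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The first inequality holds because $|\tau|\leq g_4$ and $|\upsilon|\leq g_4$.
The knots of braid index at most $2$ are the $T(2,N)$ with $N$ odd. They satisfy $\upsilon=-\tau$, and the distance between two of them is the absolute value of the difference of their $\tau$-invariants.

Set $\varphi\coloneqq\frac12\Phi_2(K)$. By Theorem~\ref{thm:ell}, there is a $J_0=T(2,N_0)$ with $d(K,J_0)\leq\varphi+C_2p$.
The numbers $x\coloneqq\tau(K)-\tau(J_0)$ and $y\coloneqq\upsilon(K)-\upsilon(J_0)$ are both at most $d(K,J_0)$, and their sum is $2\varphi$. Hence both are at least $\varphi-C_2p$.

Now let $J=T(2,N)$ and $z\coloneqq\tau(J_0)-\tau(J)$. Then $\tau(K)-\tau(J)=x+z$ and $\upsilon(K)-\upsilon(J)=y-z$. So the maximum in Theorem~\ref{thm:two} is at least $\varphi-C_2p+|z|$, while
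\[d(K,J)\leq d(K,J_0)+d(J_0,J)\leq\varphi+C_2p+|z|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qm}]
By Theorem~\ref{thm:fact}, for every $k$ there is a $\gamma_k\in B_\ell$ such that $\beta_k\coloneqq\Delta_n^{2k}\gamma_k^{-1}$ is a product of $N_k\leq kF_\ell(n)+C'_\ell n$ bands.
A homogeneous quasimorphism is additive on commuting elements, so $f(\beta_k)=kf(\Delta_n^2)$.
Multiply $\beta_k$ by at most $n-1$ generators to make its closure a knot. This changes $f$ by an amount that is bounded independently of $k$.
The knot bounds a surface in the $4$-ball made of $n$ discs and at most $N_k+n-1$ bands, so its slice genus is at most $N_k/2$. Hence $k|f(\Delta_n^2)|\leq\frac A2kF_\ell(n)+O(1)$, and we let $k$ tend to infinity.

For the last claim, consider the homogenization
\[f_\ell(\beta)\coloneqq\lim_{k\to\infty}\frac{\Phi_\ell\bigl(\widehat{\beta^{n!k}\delta_n}\bigr)}{n!\,k}.\]
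The invariant $\frac12\Phi_\ell$ is additive and bounded by $g_4$. By~\cite[Appendix~A]{Fel22}, $f_\ell$ is therefore a homogeneous quasimorphism, and $|f_\ell(\beta)|\leq2g_4(\widehat\beta)+n-1$ whenever $\widehat\beta$ is a knot.
It vanishes on $B_\ell$ by Lemma~\ref{lem:lower}, and $f_\ell(\Delta_n^2)=F_\ell(n)$ by~\eqref{eq:Phi}.
\end{proof}

\end{document}
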